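\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\P}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Locus}{Locus}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}

\title[Fano varieties of pseudoindex half the dimension]{A direct proof of Watanabe's classification of Fano varieties of pseudoindex half the dimension}
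\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Watanabe classified the smooth complex Fano varieties of dimension $2m\geq 4$ and pseudoindex $m$ that have a birational elementary contraction. We give a simpler proof. It treats all dimensions together, and it does not rely on the classifications of Fano fourfolds, Fano blow-ups and Fano bundles used in the original argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex Fano variety of dimension $n$ and Picard number $\rho_X$. Its \emph{Fano index} ${\rm i}_X$ is the greatest $r$ with $K_X\in r\Pic X$. Its \emph{pseudoindex} $\iota_X$ is the least value of $-K_X\cdot C$ over rational curves $C\subset X$. Wi\'sniewski \cite{Wis90} showed that $\rho_X>1$ forces $\iota_X\leq \frac n2+1$. The varieties with $\rho_X>1$ and $\iota_X=\frac n2+1$ were determined by Occhetta \cite{Occ06}, and those with $\iota_X=\frac{n+1}2$ by Watanabe \cite{WatM}.

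These results are related to the generalized Mukai conjecture $\rho_X(\iota_X-1)\leq n$ of \cite{BCDD}. Two recent preprints, which we do not use, give a proof of this conjecture \cite{OAI} and a classification in the range $\rho_X(\iota_X-1)\geq n-1$ \cite{Li}. Varieties with $\rho_X=2$ and $\iota_X=\frac n2$ lie outside this range. Our aim is a direct proof of the following theorem of Watanabe.

\begin{theorem}[{\cite[Theorem~1.3]{Wat}}]\label{thm:main}
Let $X$ be a smooth Fano variety of dimension $n=2m$ and pseudoindex $m\geq 2$. If some extremal ray $R$ of $X$ has a birational contraction $\varphi\colon X\to Y$, then $X$ belongs to the following list:
\begin{enumerate}
\item the blow-up of $\P^n$ along a linear $\P^{m-1}$;
\item the blow-up of $Q^n$ along a linear $\P^{m-1}$;
\item the blow-up of $Q^n$ along a smooth quadric $Q^{m-1}$ that lies in no linear subspace of $Q^n$;
\item the blow-up of $\P^n$ along a linear $\P^{m-2}$, that is, $\P(\cO(1)\oplus\cO^{\oplus m-1})$ over $\P^{m+1}$;
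\item $\P(\cO(2)\oplus\cO^{\oplus m-1})$ over $\P^{m+1}$;
\item $\P(\cO(1)\oplus\cO^{\oplus m-1})$ over $Q^{m+1}$;
\item $\P(\cO(1)^{\oplus 2}\oplus\cO^{\oplus m-2})$ over $\P^{m+1}$;
\item $\P^1\times\P(\cO_{\P^2}(1)\oplus\cO_{\P^2})$, with $m=2$.
\end{enumerate}
The Fano index is $1$ in cases {\rm (i)} and {\rm (iv)}, and $m$ in the other cases.
\end{theorem}

The last sentence corrects a slip in \cite{Wat}, where (viii) is assigned index $1$. Both of its factors have index $2$; see Example~\ref{ex:index}.

The proof in \cite{Wat} reduces the theorem to earlier classifications. The case $n=4$ is read off from the list of Fano fourfolds of pseudoindex two, the case $\rho_X\geq3$ from \cite{Nov16}, and the blow-up case from \cite[Theorem~1.3]{AO05}. The remaining case uses results on uniform bundles \cite{Sato,AW01}, on Fano bundles \cite{PSW,Occ05}, on images of projective space \cite{Laz}, and on families of rational curves of degree $n$ \cite{DH,CD}.

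We use none of these. Besides textbook material, we need only the general results in Theorems~\ref{thm:contr} and~\ref{thm:char}. The proof in \cite{Wat} needs them too, with the deeper theorem of \cite{DH} where we use that of Kobayashi and Ochiai.

The simplification comes mainly from one observation, Lemma~\ref{lem:section}: in a projective bundle over a rationally connected base, a multisection that can be contracted to a point is a section. When $X$ is a projective bundle, we apply this to the fibers of $\varphi$, and the resulting sections split the bundle. When $\varphi$ is a blow-up, we apply it inside the exceptional divisor. There the section yields a line bundle which shows that $Y$ has index at least $n$.

Several steps come from earlier work. The way a large fiber of $\varphi$ produces a projective bundle, in Section~\ref{ss:large}, is Watanabe's. Comparing $X$ with a minimal family of rational curves on $Y$, as in Step~2 of Proposition~\ref{prop:blowup}, is the method of Andreatta and Occhetta \cite{AO05}. Lemma~\ref{lem:section} is in the spirit of \cite[Proposition~1.2]{AW01} and \cite[Lemma~4.9]{Cas09}. Step~1 of Proposition~\ref{prop:bundle} is a variant of the classical Chern polynomial argument for uniform bundles \cite[I.3.2]{OSS}.

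Section~2 collects the general tools and computes the indices. Section~3 proves Lemma~\ref{lem:section} and settles three special cases. Section~4 shows that one of these cases always occurs.

\subsection*{Notation and Conventions}
The ground field is $\mathbb C$. Varieties and curves are irreducible and reduced.
\begin{itemize}
\item $Q^n$ is the smooth $n$-dimensional quadric, and $\P(\cE)$ parametrizes rank one quotients of $\cE$.
\item A \emph{$\P^r$-bundle} is a smooth projective morphism with fibers $\P^r$. It has the form $\P(\cE)$ if it has a section, or if its base is smooth, projective and rational.
\item Unless another line bundle is named, the \emph{degree} of a curve is its anticanonical degree.
\item An \emph{elementary contraction} is the contraction $h$ of an extremal ray. Its exceptional locus is $\Exc(h)$. A \emph{fiber component} of $h$ is an irreducible component of a fiber of positive dimension.
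\end{itemize}

\section{Preliminaries}

In this section $W$ is a smooth Fano variety.

\subsection{Contractions}

We use the cone and contraction theorems \cite[Theorem~3.7]{KM} freely. In particular, a nonzero effective divisor on $W$ is positive on some extremal ray. Also, if $h\colon W\to W'$ is a morphism of projective varieties with $h_*\cO_W=\cO_{W'}$, then a line bundle of degree zero on all $h$-contracted curves is a pull-back from $W'$. Smooth Fano varieties are rationally connected, and smooth projective rationally connected varieties are simply connected \cite[Chapters~4 and~5]{Deb}.

\begin{theorem}[\cite{Ion86,Wis91,AO02,HN}]\label{thm:contr}
Let $h$ be an elementary contraction of $W$.
\begin{enumerate}
\item If $h$ is birational, its fiber components have dimension at least $\iota_W$. If one of them has dimension $\iota_W$, then $h$ is divisorial.
\item If $h$ is birational and all its fiber components have dimension $\iota_W$, then $h$ is the blow-up of a smooth variety along a smooth subvariety of codimension $\iota_W+1$.
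\item If all fiber components of $h$ have dimension less than $\iota_W$, then $h$ is a $\P^{\iota_W-1}$-bundle over a smooth Fano variety.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\ell\geq\iota_W$ be the least degree of a contracted rational curve. The Ionescu--Wi\'sniewski inequality \cite[Theorem~1.1]{Wis91} gives $\dim F\geq \ell-1+\codim\Exc(h)$ for every fiber component $F$. This proves (i).

In (ii), the contraction is therefore divisorial with all nontrivial fibers of dimension $\ell$. Such a contraction is a blow-up as stated by \cite[Theorem~5.1]{AO02}.

In (iii), the contraction is of fiber type with all fibers of dimension $\ell-1=\iota_W-1$. Such a contraction is a projective bundle by \cite[Theorem~1.3]{HN}. The base of a smooth morphism from $W$ is Fano by \cite[Corollary~2.9]{KMM}.
\end{proof}

\begin{theorem}\label{thm:char}
Put $d=\dim W$.
\begin{enumerate}
\item {\rm(\cite{KO})} If $-K_W\equiv(d+1)H$, respectively $-K_W\equiv dH$, for a line bundle $H$, then $(W,H)$ is $(\P^d,\cO(1))$, respectively $(Q^d,\cO(1))$.
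\item {\rm(\cite{CMSB})} If $\iota_W>d$, then $W\cong\P^d$.
\end{enumerate}
\end{theorem}

The next argument is well known; compare \cite{BCW,CD}.

\begin{lemma}\label{lem:divisor}
Suppose that $\rho_W\geq2$, that $\iota_W\geq 2$, and that all curves in some prime divisor $D\subset W$ are numerically proportional in $W$. Then $\iota_W=2$, and there is a $\P^1$-bundle $h\colon W\to W'$, finite on $D$, over a smooth Fano variety with $\rho_{W'}=1$.
\end{lemma}

\begin{proof}
Let $h\colon W\to W'$ contract an extremal ray on which $D$ is positive. Every fiber component meets $D$.

Suppose that $h$ contracts a curve in $D$. Then $h(D)$ is a point. If $h$ is birational, $D$ is its exceptional divisor and is negative on the ray. If $h$ is of fiber type, $W'=h(D)$ is a point and $\rho_W=1$. Both are impossible.

So $h$ is finite on $D$, and its fiber components are curves. Now apply Theorem~\ref{thm:contr}(iii). Since $h(D)=W'$, we have $\rho_{W'}=1$.
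\end{proof}

\subsection{Families of rational curves}

A \emph{family} is an irreducible component $\cM$ of ${\rm RatCurves}^n(W)$. We write $[\cM]$ and $\deg\cM$ for the class and the degree of its members. The family is \emph{unsplit} if it is proper. It is \emph{dominating} if its members sweep out a dense subset, and \emph{minimal} if it has least degree among dominating families. The members of an unsplit dominating family cover $W$. We use the following facts from \cite[II.2--II.5 and IV.2]{Kol}.
\begin{itemize}
\item[(a)] Every family has dimension at least $\dim W+\deg\cM-3$.
\item[(b)] The families of degree less than $2\iota_W$ are unsplit and finite in number. Hence a rational curve of degree less than $2\iota_W$ through a general point belongs to an unsplit dominating family.
\item[(c)] A minimal family $\cM$ exists, and $\deg\cM\leq\dim W+1$. Its general member avoids any given closed subset of codimension at least two.
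\item[(d)] For $\cM$ minimal and $x$ general, the union $\Locus(\cM_x)$ of the members through $x$ is closed of dimension at least $\deg\cM-1$. All curves in it are numerically proportional to $[\cM]$.
\end{itemize}

\begin{lemma}\label{lem:unsplit}
If $\dim W=2\iota_W\geq4$ and $\rho_W\geq 2$, then $W$ has an unsplit dominating family.
\end{lemma}

\begin{proof}
Let $\cM$ be minimal. If $\deg\cM\geq\dim W$, then $\Locus(\cM_x)$ contains a divisor as in Lemma~\ref{lem:divisor}. So $W$ is covered by rational curves of degree $2$, against minimality. Hence $\deg\cM<2\iota_W$.
\end{proof}

The following is a form of \cite[Lemma~5.4]{ACO} and \cite[Lemma~3.2]{Occ06}. We include the proof because we need to prescribe the point $x$.

\begin{lemma}\label{lem:locus}
Let $F$ be a fiber component of the birational contraction of an extremal ray $R$ of $W$. Let $x\in F$, and let $\cM$ be an unsplit dominating family. Then there is a closed subvariety $D\ni x$, swept out by members of $\cM$ meeting $F$, such that
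\[
\dim D\geq\dim F+\deg\cM-1
\]
and the class of every curve in $D$ lies in $R+\RR_{\geq0}[\cM]$.
\end{lemma}

\begin{proof}
Let $H$ be the pull-back of an ample divisor by the contraction. Then $H\cdot[\cM]>0$, so no member of $\cM$ lies in $F$. Let $\cU\to\cM$ be the universal $\P^1$-bundle and $q\colon\cU\to W$ the evaluation. Choose a component $B$ of $q^{-1}(F)$ meeting $q^{-1}(x)$. It is finite over $\cM$. By (a) and the smoothness of $W$, we have $\dim B\geq\dim F+\deg\cM-2$.

Let $D$ be the image of the evaluation $e\colon B\times_{\cM}\cU\to W$. The source is a $\P^1$-bundle over $B$, and $e$ maps its diagonal section into $F$.

Consider a curve $G$ in this bundle which is not a fiber. Lift it to the ruled surface over the normalization of its image in $B$. On this surface $e$ is generically finite, and $G\equiv a\sigma+bf$ with $a>0$, where $\sigma$ is the diagonal section and $f$ is a fiber. Thus
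\[
e_*[G]=a\,e_*[\sigma]+b[\cM],\qquad e_*[\sigma]\in R.
\]
Intersecting with $H$ gives $b\geq0$, which proves the assertion on classes.

If $e$ contracts $G$, then $b=0$ and $e$ contracts $\sigma$. Hence $G\cdot\sigma=a\sigma^2<0$ and $G=\sigma$. So $e$ contracts no curve outside the diagonal section, and $\dim D=\dim B+1$.
\end{proof}

We also recall minimal sections; see \cite[\S2]{BCDD}. Let $P\to B$ be a $\P^r$-bundle of smooth projective varieties, and let $f\colon\P^1\to B$ be the normalization of a rational curve. Write
\[
P_f:=\P^1\times_BP\cong\P(\cO^{\oplus k}\oplus\cB),
\]
where $k\geq1$ and $\cB$ is a possibly empty sum of line bundles of positive degree. The tautological class is nef. It vanishes exactly on the curves $\P^1\times\{{\rm pt}\}$ in $\P(\cO^{\oplus k})=\P^1\times\P^{k-1}$. These pairwise disjoint curves are the \emph{minimal sections}.

The nef cone of $P_f$ is spanned by the tautological class and the class of a fiber. Hence a morphism from $P_f$ to a projective variety which is finite on the fibers can contract no curves other than minimal sections. The image $\Gamma\subset P$ of a minimal section satisfies
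\begin{equation}\label{eq:min}
-K_P\cdot\Gamma=\deg f^*(-K_B)-\deg\cB .
\end{equation}
In particular $\iota_B\geq\iota_P$ when $P$ and $B$ are Fano.

\subsection{Calculation of the index}

\begin{example}\label{ex:index}
For the blow-ups in Theorem~\ref{thm:main}, the hyperplane class $H$ and the exceptional divisor $E$ form a basis of $\Pic X$. The class $-K_X$ is $(2m+1)H-mE$ in case (i) and $(2m+1)H-(m+1)E$ in case (iv), so the index is $1$. It is $m(2H-E)$ in cases (ii) and (iii), so the index is $m$.

In cases (v)--(vii), the tautological class $\xi$ and the hyperplane class $L$ of the base form a basis, and $-K_X=m(\xi+L)$. In the same notation, the second factor of (viii) has anticanonical class $2(\xi+L)$. Hence (viii) has index $2=m$.
\end{example}

\section{Special cases}

\begin{lemma}\label{lem:section}
Let $\pi\colon P\to B$ be a $\P^r$-bundle over a smooth projective rationally connected variety. Let $g$ be a morphism from $P$ to a projective variety which is finite on the fibers of $\pi$. If $S\subset P$ is a closed subvariety such that $\pi(S)=B$ and $g(S)$ is a point, then $S$ is a section of $\pi$.
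\end{lemma}

\begin{proof}
The map $S\to B$ is finite. Let $f\colon\P^1\to B$ be the normalization of a rational curve. Since $B$ is smooth, every component of $\P^1\times_BS$ is a curve. These curves are contracted by $g$, so they are minimal sections of $P_f$, and hence pairwise disjoint. The number of points of $S$ over $b\in B$ is therefore constant along every rational curve, and so it is constant on $B$.

In the classical topology $S\to B$ is proper and open, because $S$ is irreducible and $B$ is smooth. As its fibers have constant cardinality, it is a covering map. Since $B$ is simply connected, it is bijective. By Zariski's main theorem it is an isomorphism.
\end{proof}

For the rest of the paper, $X$, $R$ and $\varphi$ are as in Theorem~\ref{thm:main}. In this section $\psi\colon X\to Z$ is the contraction of an extremal ray $R'\neq R$. Each of $\varphi$ and $\psi$ is finite on the fibers of the other.

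\begin{proposition}\label{prop:bundle}
If $\rho_X=2$ and $\psi$ is a $\P^{m-1}$-bundle, then $X$ is one of {\rm(iv)--(vii)}.
\end{proposition}

\begin{proof}
The base $Z$ is a smooth Fano variety of dimension $m+1$ with $\rho_Z=1$.

\smallskip
\emph{Step 1. Every fiber component of $\varphi$ is a section of $\psi$.}
A fiber component is finite over $Z$, so it has dimension $m$ or $m+1$. By Lemma~\ref{lem:section}, it suffices to exclude dimension $m$.

If that dimension occurs, Theorem~\ref{thm:contr}(i) shows that $E=\Exc(\varphi)$ is a prime divisor and that $\dim\varphi(E)=m-1$. We have $E\cdot R<0$, hence $E\cdot R'>0$. So $E=H-\lambda$ in $H^2(X,\QQ)$, where $H$ and $\lambda$ come from ample $\QQ$-divisors on $Y$ and $Z$ respectively. Then
\begin{equation}\label{eq:classes}
H^m(H-\lambda)=0,\qquad H^{m-1}(H-\lambda)\neq0,\qquad H^m\neq0 .
\end{equation}
By the Leray--Hirsch theorem, $t\mapsto H$ identifies $H^{2*}(X,\QQ)$ with $H^{2*}(Z,\QQ)[t]/(p)$, where $p$ is monic and homogeneous of degree $m$. Since $H^2(Z,\QQ)=\QQ\lambda$, the first relation in \eqref{eq:classes} gives
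\[
t^m(t-\lambda)=p(t)(t-c\lambda)\qquad\text{for some }c\in\QQ .
\]
Substituting $t=c\lambda$ gives $c^m(c-1)\lambda^{m+1}=0$, so $c$ is $0$ or $1$. Thus $p=t^{m-1}(t-\lambda)$ or $p=t^m$. Both contradict \eqref{eq:classes}.

\smallskip
\emph{Step 2. The exceptional locus.}
Since $\psi$ has a section, $X=\P(\cE)$. Twist $\cE$ so that the tautological bundle $\xi$ is trivial on one fiber component of $\varphi$. Then $\xi\cdot R=0$, so $\xi$ is the pull-back of an ample line bundle on $Y$. Hence $\cE$ is nef. By Step~1, $\Exc(\varphi)$ is the union of the sections defined by surjections $\cE\to\cO_Z$.

Every nonzero map $\cE\to\cO_Z$ is surjective, since otherwise $\cE$ would have a quotient of negative degree on some curve. A basis of $\Hom(\cE,\cO_Z)$ thus gives an exact sequence of vector bundles
\begin{equation}\label{eq:seq}
0\to\cA\to\cE\to\cO_Z^{\oplus k}\to0,\qquad \Exc(\varphi)=\P(\cO_Z^{\oplus k}).
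\end{equation}
As $\varphi$ is birational, $\cA\neq0$.

Let $f\colon\P^1\to Z$ be the normalization of a rational curve. The nef bundle $f^*\cE$ has at least $k$ trivial summands. The minimal sections have $\xi$-degree zero, so they map into $\Exc(\varphi)$. Hence there are exactly $k$ trivial summands, and $f^*\cA$ is the sum of the positive ones.

\smallskip
\emph{Step 3. The base and the bundle.}
For every rational curve of degree $\iota_Z$ in $Z$, formula \eqref{eq:min} now gives
\[
1\leq\rk\cA\leq\deg f^*\cA\leq\iota_Z-m .
\]
If $\iota_Z=m+1$, then $\cA$ is a line bundle with $-K_Z\equiv(m+1)\cA$. So $(Z,\cA)=(Q^{m+1},\cO(1))$ by Theorem~\ref{thm:char}(i).

Otherwise $Z=\P^{m+1}$ by Theorem~\ref{thm:char}(ii), and $\iota_Z-m=2$. Then $\cA$ is $\cO(1)$, or $\cO(2)$, or a rank two bundle such that $\cA(-1)$ is trivial on every line. A bundle on projective space which is trivial on every line is trivial \cite[Theorem~I.3.2.1]{OSS}, so in the last case $\cA=\cO(1)^{\oplus2}$.

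In all four cases $H^1(Z,\cA)=0$, and \eqref{eq:seq} splits.
\end{proof}

In the next two propositions we assume:
\begin{itemize}
\item[$(*)$] $Y$ is smooth, $\varphi$ is the blow-up of a smooth subvariety $T\subset Y$ of dimension $m-1$, and the exceptional divisor $E$ satisfies $E\cdot R'>0$.
\end{itemize}
Then $-K_X=\varphi^*(-K_Y)-mE$, and $E\to T$ is a $\P^m$-bundle. We denote by $C$ a line in one of its fibers, so $E\cdot C=-1$ and $-K_X\cdot C=m$.

\begin{proposition}\label{prop:rho3}
Assume $(*)$. If $\rho_X\geq3$ and $\psi$ is a $\P^{m-1}$-bundle, then $X$ is {\rm(viii)}.
\end{proposition}

\begin{proof}
Let $F$ be a fiber of $E\to T$. We have $\rho_Z\geq2$ and $\iota_Z\geq m$, so Lemma~\ref{lem:divisor} applies to the divisor $\psi(F)\subset Z$. It gives $m=2$ and a $\P^1$-bundle $h\colon Z\to\P^2$ which is finite on $\psi(F)$.

Now $T$ is a curve and $\rho_E=\rho_Z=2$. The surjection $E\to Z$ therefore identifies the cones of curves, and $\psi_*[C]$ spans an extremal ray of $Z$. Its contraction sends each of the surfaces $\psi(F)$ to a point. These surfaces cover $Z$, so the contraction is a morphism $g\colon Z\to\P^1$. By Lemma~\ref{lem:section}, a general fiber of $g$ is a section of $h$. Hence the finite morphism $(g,h)\colon Z\to\P^1\times\P^2$ is an isomorphism.

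Write $X=\P(\cE)$. By \eqref{eq:min} and $\iota_X=2$, a twist of $\cE$ is trivial on all fibers of $h$. Thus $X=\P^1\times X'$, where $X'=\P(\cE')$ for a rank two bundle $\cE'$ on $\P^2$. The plane $F$ lies in a copy of $X'$, and it is a section of $X'\to\P^2$ by Lemma~\ref{lem:section}. Its normal bundle in $X'$ is $\cO(-1)$, because $-K_{X'}\cdot C=2$. So, after a twist, there is an exact sequence $0\to\cO(1)\to\cE'\to\cO\to0$ on $\P^2$, and it splits.
\end{proof}

\begin{proposition}\label{prop:blowup}
Assume $(*)$. If $\psi$ has a fiber component $F'$ of dimension at least $m$, then $X$ is one of {\rm(i)--(iii)}.
\end{proposition}

\begin{proof}
Since $E\cdot R'>0$, the set $E\cap F'$ is nonempty. Let $S$ be one of its components. It has dimension at least $m-1$ and is finite over $T$, so $\varphi(S)=T$.

\smallskip
\emph{Step 1. Every unsplit dominating family $\cM$ on $X$ has class in $R'$, and $\rho_X=2$.}
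Apply Lemma~\ref{lem:locus} at a point of $S$. It gives a subvariety $D$ of dimension at least $n-1$ that meets $F'$. As $\dim F'\geq2$, the intersection contains a curve. So $R'\subset R+\RR_{\geq0}[\cM]$, and $[\cM]\in R'$ because $R'$ is extremal.

Such a family exists by Lemma~\ref{lem:unsplit}. Hence $\psi$ is of fiber type, and $\psi(E)=Z$. The space $N_1(E)$ is spanned by $C$ and by curves in $S$, and $\psi$ contracts $S$. Thus $\rho_Z=1$ and $\rho_X=2$.

\smallskip
\emph{Step 2. There is a curve $\Gamma$ with $[\Gamma]\in R'$ and $E\cdot\Gamma=1$.}
The variety $Y$ is uniruled with $\rho_Y=1$, so it is Fano. Let $\cN$ be a minimal family on $Y$, of degree $d\leq n+1$. By Step~1 and (b), every rational curve of degree less than $n$ through a general point of $X$ has class in $R'$. The strict transform of a general member of $\cN$ has degree $d$ and misses $E$, so its class is not in $R'$. Hence $d\geq n$.

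For general $y\in Y$, the set $\Locus(\cN_y)$ therefore contains a divisor. This divisor is ample, so it meets $T$. Let $\Gamma$ be the strict transform of a member of $\cN$ that passes through $y$ and meets $T$. Then $E\cdot\Gamma\geq1$ and
\[
m\leq-K_X\cdot\Gamma=d-m\,E\cdot\Gamma\leq 2m+1-m\,E\cdot\Gamma .
\]
Hence $E\cdot\Gamma=1$ and $-K_X\cdot\Gamma\leq m+1<n$. It follows that $[\Gamma]\in R'$.

\smallskip
\emph{Step 3. $Y$ is $\P^n$ or $Q^n$.}
The divisor $-K_X-E$ is positive on $C$ and on $\Gamma$, so it is ample. This has two consequences. First, $E$ is Fano, so $T$ is rationally connected. By Lemma~\ref{lem:section}, $S$ is a section of $E\to T$. Second, $R^1\psi_*\cO_X(-E)=0$ by relative Kodaira vanishing. As $\psi(E)=Z$, this gives $\psi_*\cO_E=\cO_Z$.

Twist $\cO_E(-E)$ by a line bundle from $T$ to obtain $L_E\in\Pic E$ with $L_E\cdot C=1$ and $L_E|_S$ trivial. Every line bundle on $E$ that is trivial on $S$ is a power of $L_E$. This applies to the pull-back of an ample line bundle on $Z$, so $L_E$ has degree zero on all curves contracted by $\psi|_E$. The contraction theorem on the Fano variety $E$ gives $L\in\Pic Z$ with $L_E=(\psi^*L)|_E$.

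Now $\psi^*L+E$ has degree $0$ on $C$ and degree $1$ on $\Gamma$. So it equals $\varphi^*H$ for some $H\in\Pic Y$ with $H\cdot[\cN]=1$. Therefore $-K_Y\equiv dH$ with $d\in\{n,n+1\}$, and Theorem~\ref{thm:char}(i) applies.

\smallskip
\emph{Step 4. The center.}
A line in $Y$ that is secant or tangent to $T$ lies in $T$. Otherwise its strict transform would have degree at most $n+1-2m=1$. Fix $t\in T$, and let $\Lambda$ be the embedded tangent space of $T$ at $t$. If $\Lambda\subset Y$, it follows that $T=\Lambda$, and we obtain (i) or (ii).

Suppose that $\Lambda\not\subset Y$, so that $Y=Q^n$. In suitable affine coordinates centered at $t$, the equation of $Y$ is $x_0=q(x_1,\dots,x_n)$, where the quadratic form $q$ is not identically zero on $\Lambda$. The tangent hyperplane $x_0=0$ thus cuts out on $T$ a divisor $\Delta$ of multiplicity exactly $2$ at $t$.

The line joining $t$ to any other point of $\Delta$ lies in $Y$, hence in $T$, hence in $\Delta$. So every component of $\Delta$ is a cone with vertex $t$; for $m=2$ this means that $\Delta$ is supported at $t$. The projective degree of a cone is its multiplicity at the vertex. Hence $\Delta$, and with it $T$, has degree $2$ in $\P^{n+1}$, and $T$ is a quadric. Any linear space containing $T$ contains $\Lambda$, so it does not lie in $Y$. This is (iii).
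\end{proof}

\section{Proof of the main theorem}

By Theorem~\ref{thm:contr}(i), all fiber components of $\varphi$ have dimension at least $m$.

\subsection{The case where some fiber has dimension greater than $m$}\label{ss:large}

Let $F$ be a fiber component of $\varphi$ with $\dim F\geq m+1$. Take an unsplit dominating family $\cM$, by Lemma~\ref{lem:unsplit}. The subvariety $D$ of Lemma~\ref{lem:locus} has dimension at least $2m$, so $D=X$. Hence $\rho_X=2$, and $R'=\RR_{\geq0}[\cM]$ is the second extremal ray. Let $\psi$ be its contraction.

Let $F'$ be a fiber component of $\psi$. Choose a point of $F'$ on no other component of the same fiber. Some member of $\cM$ joins this point to $F$, and this curve lies in $F'$. So $F\cap F'$ is nonempty. It is also finite, and $X$ is smooth, whence
\[
\dim F'\leq n-\dim F\leq m-1 .
\]
By Theorem~\ref{thm:contr}(iii), $\psi$ is a $\P^{m-1}$-bundle. Proposition~\ref{prop:bundle} applies.

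\subsection{The case where all nontrivial fibers have dimension $m$}

By Theorem~\ref{thm:contr}(ii), $\varphi$ is the blow-up of a smooth variety along a smooth center of dimension $m-1$. Choose an extremal ray $R'$ on which the exceptional divisor is positive, and let $\psi$ be its contraction. Then $(*)$ holds.

If $\psi$ has a fiber component of dimension at least $m$, Proposition~\ref{prop:blowup} applies. Otherwise $\psi$ is a $\P^{m-1}$-bundle by Theorem~\ref{thm:contr}(iii). Then Proposition~\ref{prop:bundle} applies if $\rho_X=2$, and Proposition~\ref{prop:rho3} applies if $\rho_X\geq3$.

\subsection{Conclusion}

In both cases $X$ is one of (i)--(viii), and Example~\ref{ex:index} gives its Fano index. This proves Theorem~\ref{thm:main}.\qed

\end{document}
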